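# Velocity averaging in $L^1$ with measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove compactness of velocity averages for quasi-homogeneous, possibly fractional, equations with merely measurable coefficients and sources of full order. For transport, ultraparabolic and dissipative fractional operators, the solutions and fluxes need only be weakly compact in $L^1_{\rm loc}$. For arbitrary symbols an additional $L^2_{\rm loc}$ bound on the solutions suffices, and the exponent $2$ cannot be lowered. The non-degeneracy condition is shown to be necessary.

**Notation.** The set $V\subset\mathbb R^m$ is open, $\langle u\rangle_\rho=\int_V\rho u\,dv$, and $e(t)=e^{2\pi it}$. The multiplier in $x\in\mathbb R^d$ with symbol $P(\xi)$ is $P(D)$. *Equi-integrable* means bounded in $L^1$ and uniformly integrable on every compact set, or equivalently relatively weakly compact in $L^1_{\rm loc}$. Convergence in measure is always local. We put $X=L^1+L^2$ and $Y=\mathcal M+L^2$ on $\mathbb R^d$, where $\mathcal M$ denotes the finite measures. Note that $Y\cap L^1_{\rm loc}=X$.

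## 1. Results

### 1.1 What was known

Lazar and Mitrović [LM1, Theorem 7], extending Gérard [Ge], consider

$$\sum_{k=1}^d\partial_{x_k}^{\alpha_k}\big(a_k(x,v)u_n\big)=\partial_v^\kappa G_n \tag{1}$$

with a non-degenerate symbol. They assume that $u_n\rightharpoonup0$ in $L^2_vL^s_x\cap L^2$ with $s\ge2$, and that $G_n\to0$ in $L^2_vW_x^{-\alpha,s'}$. For $s>2$ they require $a_k\in L^2_vL^r_x$ with $2/s+1/r=1$. For $s=2$ they require continuity in $x$. They conclude that the averages tend to zero in $L^2_{\rm loc}$.

The strongest related results I know are listed below. I quote them from memory, and claims of novelty are relative to them.

- Lazar and Mitrović [LM2] reached $s>1$ under a stronger non-degeneracy condition.
- Erceg, Mišur and Mitrović [EMM] treated a drift in $L^r$ together with a degenerate diffusion $B(v)$, for $u_n$ bounded in $L^s$ with $s>2$ and $1/s+1/r<1$.
- Erceg, Karlsen and Mitrović [EKM] treated first-order equations under the natural non-degeneracy condition, for all $s>1$ with $1/s+1/r<1$.
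- For $x$-independent transport, a full $x$-derivative in the source is allowed when $1<s<\infty$ [PS]. The $L^1$ results [GLPS, GS, AS] allow less than a full derivative.

### 1.2 The main theorem

Fix $\alpha_1,\dots,\alpha_d>0$ and put $\delta_t\xi=(t^{1/\alpha_1}\xi_1,\dots,t^{1/\alpha_d}\xi_d)$. A function $P$ on $\mathbb R^d\setminus0$ has *degree* $\beta$ if $P(\delta_t\xi)=t^\beta P(\xi)$. Let $S$ be the unit sphere, and let $[\xi]$ be the smooth function of degree 1 that equals 1 on $S$.

Let $\mathcal W$ be the algebra of functions $\widehat K$ with $\int|K|(1+|x|)^\gamma dx<\infty$ for some $\gamma>0$. Let $\Sigma^\beta$ consist of the functions $P$ of degree $\beta$ such that $\chi P\in\mathcal W$ for all $\chi\in C_c^\infty(\mathbb R^d\setminus0)$. It contains all smooth functions of degree $\beta$, and $\Sigma^\beta\Sigma^{\beta'}\subset\Sigma^{\beta+\beta'}$. By Lemma 6, $(\pm2\pi i\xi_k)^{\alpha_k}\in\Sigma^1$.

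Fix $P_1,\dots,P_J\in\Sigma^1$ and measurable functions $a_j,a_{j,n},u_n:\mathbb R^d\times V\to\mathbb C$. Put

$$A(x,v,\xi)=\sum_ja_j(x,v)P_j(\xi),\qquad Z(x,v)=\{0\}\cup\{\xi\neq0:A(x,v,\xi)=0\}.$$

We assume the following.

**(H1)** $a_{j,n}\to a_j$ in measure.

**(H2)** The sequences $u_n$ and $a_{j,n}u_n$ are equi-integrable.

**(H3)** For every $\eta\in C_c^\infty(V)$, the sequences $\langle a_{j,n}u_n\rangle_\eta$ are bounded in $X$, and

$$\sum_jP_j(D)\langle a_{j,n}u_n\rangle_\eta=\sum_lQ_l(D)g_{l,n}. \tag{2}$$

The right side is a finite sum, which may depend on $\eta$, with $Q_l\in\Sigma^{\beta_l}$. For each $l$, either

- $\beta_l=1$, and $(g_{l,n})_n$ is bounded in $X$ and precompact in $L^1_{\rm loc}$; or
- $0\le\beta_l<1$, and $(g_{l,n})_n$ is bounded in $Y$.

Equation (2) means a.e. equality of Fourier transforms. Hypothesis (H3) allows any number of $v$-derivatives in the source. The global bounds are needed only because the operators may be nonlocal.

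**Theorem 1.** *Assume (H1)–(H3). Let $O\subset\mathbb R^d\times V$ be measurable and suppose:*

**(ND)** *for a.e. $x$, the set $\{v:(x,v)\in O,\ A(x,v,\xi)=0\}$ is null for every $\xi\ne0$.*

*Suppose also that one of the following holds:*

**(F)** *$Z(x,v)$ is a finite union of linear subspaces for a.e. $(x,v)\in O$;*

**(L)** *$u_n$ is bounded in $L^2_{\rm loc}$.*

*Then $\langle u_n\rangle_\rho$ is precompact in $L^1(\mathbb R^d)$ for every compactly supported $\rho\in L^\infty(\mathbb R^d\times V)$ that vanishes outside $O$.*

When $O$ is not mentioned, it is $\mathbb R^d\times V$. In that case $\langle u_n\rangle_\rho$ is precompact in $L^1_{\rm loc}$ for every $\rho\in L^\infty_c(V)$.

### 1.3 What is new

**Corollary 2 (equation (1)).** *Let $u_n\rightharpoonup0$ in $L^2_vL^s_x$, $1<s<\infty$, solve (1), and assume (ND). Suppose that*

$$a_k\in L^2_vL^r_x,\qquad \tfrac12\le\tfrac1s+\tfrac1r\le1,$$

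*and that $G_n\to0$ in $L^1_{\rm loc}(V;W^{-\alpha,q})$ for some $q\in(1,2]$. If $s<2$, assume (F). Then $\langle u_n\rangle_\rho\to0$ in $L^p_{\rm loc}$ for all $1\le p<s$ and $\rho\in L^2_c(V)$.*

For $s>2$ this contains the theorem of [LM1], and it lowers $r$ from $(s/2)'$ to the Hölder endpoint $s'$. For $s=2$ it removes the continuity of the coefficients. The restriction $p<2$ is then unavoidable (§5.3).

Condition (F) holds for (1), with principal branches, under the usual dissipativity condition. Namely, suppose the $a_k$ are real and, for each $k$, either $\alpha_k=1$, or $\alpha_k$ is not an odd integer and $a_k\cos(\pi\alpha_k/2)\ge0$. Then $\operatorname{Re}A=0$ means that $a_k\xi_k=0$ whenever $\alpha_k\ne1$, and the remaining equation is linear. For these operators Theorem 1 applies down to $L^1$.

**Corollary 3 (transport and ultraparabolic equations).** *Let $\Omega\subset\mathbb R^d$ be open and write $x=(x',x'')$, where $x''$ may be absent. Let $f=(f',f'')$ be a real measurable vector field and $B\ge0$ a real symmetric measurable matrix field on $\Omega\times V$. Suppose that $u_n$, $fu_n$ and $Bu_n$ are equi-integrable, and that*

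$$\operatorname{div}_x(fu_n)-\nabla_{x''}^2:(Bu_n)=\sum_{|\kappa|\le k}\partial_v^\kappa(\operatorname{div}_xg_{\kappa,n}+\mu_{\kappa,n}),$$

*where $g_{\kappa,n}$ is precompact in $L^1_{\rm loc}$ and $\mu_{\kappa,n}$ is a locally bounded sequence of measures. Suppose that for a.e. $x$ the set $\{v:f'\cdot\xi'=0,\ B\xi''=0\}$ is null for every $\xi\ne0$. Then $\langle u_n\rangle_\rho$ is precompact in $L^1_{\rm loc}(\Omega)$ for all $\rho\in L_c^\infty(V)$.*

This goes beyond the deterministic theorem of [EKM]. It covers the whole line $1/s+1/r=1$, including $(s,r)=(\infty,1)$ and, for equi-integrable $u_n$, $(s,r)=(1,\infty)$. Beyond that line the flux need not be locally integrable. To my knowledge the $L^1$ case is new even for $f(x,v)=v$ and $B=0$.

The equations of [EMM] are not quasi-homogeneous, but Theorem 1 brings them from $s>2$ to $L^1$ as well.

**Theorem 4 (diffusion with varying kernel).** *Let $f:\Omega\times V\to\mathbb R^d$ be measurable, and let $B=\Gamma^T\Gamma$ with $\Gamma:V\to\mathbb R^{d\times d}$ locally Lipschitz. Suppose that $u_n$ and $fu_n$ are equi-integrable and*

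$$\operatorname{div}_x(fu_n)-B(v):\nabla_x^2u_n=\operatorname{div}_vG_n+\operatorname{div}_xg_n.$$

*Here $g_n$ is precompact in $L^1_{\rm loc}$, and $G_n$ is precompact in $L^1_{\rm loc}(V;H^{-1/2,q}_{\rm loc}(\Omega))$ for some $q\in(1,\infty)$. Suppose that for a.e. $x$ the set $\{v:f\cdot\xi=0,\ B\xi=0\}$ is null for every $\xi\neq0$. Then $\langle u_n\rangle_\rho$ is precompact in $L^1_{\rm loc}(\Omega)$ for all $\rho\in L_c^\infty(V)$.*

**Theorem 5 (sharpness).**

*(a) For any $P_j$ and $a_j$ for which (ND) fails, there is a sequence bounded in $L^\infty$ that satisfies (H1)–(H3) with $a_{j,n}=a_j$ and has a non-precompact average.*

*(b) There are smooth symbols on $\mathbb R^2\setminus0$, bounded coefficients $a_j(v)$ satisfying (ND), and a sequence bounded in $L^\infty_vL^p_x$ for every $p\in[1,2)$ that satisfies (H1)–(H3) and has a non-precompact average.*

Thus (ND) is necessary, and without (F) the exponent in (L) is optimal. The symbol in (b) is not of the special form (1). I do not settle (1) with curved characteristic sets and $s<2$, and I do not treat the stochastic equations of [EKM].

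**Borrowed ideas.** Pairing with a bounded sequence comes from the H-distribution approach [LM2, EKM]. Freezing coefficients and using weak $(1,1)$ bounds is in the spirit of [DR]. Linear invariance of multiplier bounds is classical in averaging lemmas [DLM]. Lemma 10 adapts Bourgain's $K$-closedness argument [Bo]. The mechanism in §5.2 is modelled on Fefferman's counterexample [Fe].

## 2. Multiplier lemmas

**Lemma 6.** *(a) If $h:\mathbb R\to\mathbb C$ is positively homogeneous of order $b>0$, then $h(\xi_k)\in\Sigma^{b/\alpha_k}$.*

*(b) Let $A_0\in\Sigma^1$. Let $\omega$ be smooth of degree 0 and equal to 1 near $\{A_0=0\}\cap S$. Then $(1-\omega)/A_0\in\Sigma^{-1}$.*

*Proof.* (a) On any bounded interval, $h=\sum_{i\ge0}2^{-ib}h_0(2^i\cdot)$ for some $h_0\in C_c^\infty(\mathbb R\setminus0)$. The inverse Fourier transform of the $i$-th term has weighted norm $O(2^{-i(b-\gamma)})$. Take $\gamma<b$, sum, and tensor with a cutoff in the other variables.

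(b) Let $\chi\in C_c^\infty(\mathbb R^d\setminus0)$. Choose $\chi_1\in C_c^\infty(\{\xi\ne0:A_0(\xi)\ne0\})$ with $0\le\chi_1\le1$ and $\chi_1=1$ on the support of $\chi(1-\omega)$. The function $H=\chi_1|A_0|^2+1-\chi_1$ lies in $\mathbb C+\mathcal W$ and is bounded away from zero. Wiener's lemma for the convolution algebra $L^1((1+|x|)^\gamma dx)$ gives $1/H\in\mathbb C+\mathcal W$. Hence $\chi(1-\omega)/A_0=\chi(1-\omega)\overline{A_0}/H\in\mathcal W$. ∎

Fix $\theta\in C_c^\infty(\mathbb R^d)$ equal to 1 near $0$. For $\sigma\in\Sigma^\beta$ define kernels $K_i$, $i\in\mathbb Z$, by

$$\widehat{K_0}=(\theta\circ\delta_{1/2}-\theta)\sigma,\qquad \widehat{K_i}=\widehat{K_0}\circ\delta_{2^{-i}}.$$

Then $\|K_i\|_1=\|K_0\|_1$. Also $\nabla K_0\in L^1$, because $\widehat{K_0}$ has compact support. By scaling, for some $\gamma\in(0,1]$ and $c>0$,

$$\int|x|^\gamma|K_i|\le C2^{-ci}\quad(i\ge0),\qquad \|\nabla K_i\|_1\le C2^{ci}\quad(i<0). \tag{3}$$

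The next lemma is classical Calderón–Zygmund theory, with the uniformity we need.

**Lemma 7.** *Let $\sigma\in\Sigma^0$. Then $\sigma(D)$ is of weak type $(1,1)$. For $f\in L^1$ and $M>0$ there are a decomposition $f=g+b$ in $L^1$ and a set $E$ such that*

$$\|g\|_2^2\le C_\sigma M\|f\|_1,\qquad |E|\le \frac{C_\sigma}M\|f\|_1,\qquad \int_{E^c}|\sigma(D)b|\le C_\sigma\|f\|_1. \tag{4}$$

*The constant is uniform when $\sigma|_S$ ranges over a bounded subset of $C^\infty(S)$. For every invertible linear map $L$, (4) holds for $\sigma\circ L$ with the same constant.*

*Proof.* Use the nested grids of dyadic rectangles with sides $2^{\lfloor i/\alpha_k\rfloor}$, $i\in\mathbb Z$. Consecutive generations have bounded volume ratio. The usual stopping time gives $f=g+\sum_Rb_R$, where each $b_R$ has mean zero and is supported in $R$, and

$$|g|\le CM,\quad \|g\|_1\le\|f\|_1,\quad \sum\|b_R\|_1\le2\|f\|_1,\quad \sum|R|\le\|f\|_1/M.$$

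For $R$ of generation $i$ with centre $x_R$, put $R^*=x_R+\delta_{2^i}\{|x|\le2\sqrt d\}$. Then $|R^*|\le C|R|$. Let $E=\bigcup R^*$.

Suppose first that $f\in L^1\cap L^2$. We claim that $\int_{(R^*)^c}|\sigma(D)b_R|\le C\|b_R\|_1$. By translation and dilation we may assume that $R$ has centre $0$ and generation $0$. Since $\sigma(D)=\sum_{i\in\mathbb Z}K_i*$ strongly on $L^2$, the integral is at most

$$\|b_R\|_1\Big(\sum_{i\ge0}\int_{|x|\ge1}|K_i|+\sqrt d\sum_{i<0}\|\nabla K_i\|_1\Big).$$

The claim follows from (3). This proves (4), and Chebyshev's inequality gives the weak $(1,1)$ bound. Thus $\sigma(D)$ extends to $L^1$. For general $f$, approximate $b$ in $L^1$ by finite sums of bounded mean-zero functions on the same rectangles, and use Fatou's lemma.

The constants in (3) are uniform on bounded subsets of $C^\infty(S)$. Finally,

$$(\sigma\circ L)(D)(f\circ L^{-T})=(\sigma(D)f)\circ L^{-T},$$

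and this change of variables multiplies both sides of each inequality in (4) by $|\det L|$. ∎

Thus $\sigma(D)$ is defined on $X$, and it turns convergence in $X$ into convergence in measure. For $\sigma\in\Sigma^\beta$ with $\beta\le0$, put

$$T_\sigma f=\sum_{i\ge0}2^{i\beta}K_i*f.$$

The partial sums have symbols $(\theta\circ\delta_{2^{-N}}-\theta)\sigma$. If $\beta<0$, the series converges in operator norm from $Y$ to $X$. If $\beta=0$ and $f\in X$, it converges in measure to $\sigma(D)f-(\theta\sigma)(D)f$, because $\theta(\delta_{2^{-N}}D)f\to f$ in $X$.

**Lemma 8.** *Let $f_n$ be bounded in $Y$ and tend to $0$ in $\mathcal D'$.*

*(a) If $\chi$ is bounded with compact support, then $\chi(D)f_n\to0$ pointwise and boundedly.*

*(b) If $\sigma\in\Sigma^\beta$ with $\beta<0$, then $T_\sigma f_n\to0$ in $L^1_{\rm loc}$.*

*Suppose further that $f_n$ is bounded in $X$ and $\sigma\in\Sigma^0$.*

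*(c) For $\varphi\in C_c^\infty$, $\ \sigma(D)(\varphi f_n)-\varphi\,\sigma(D)f_n\to0$ in $L^1_{\rm loc}$.*

*(d) If $f_n\to0$ in $L^1_{\rm loc}$, then $\sigma(D)f_n$ and $T_\sigma f_n$ tend to $0$ in measure.*

*Proof.* The kernel of $\chi(D)$ lies in $L^2\cap C_0$, where $C_c^\infty$ is dense. This gives (a). Applying (a) term by term gives (b).

For (c), write $\sigma(D)=(\theta\sigma)(D)+\sum_{i\ge0}K_i*$. By (a), the commutator of each term with $\varphi$, applied to $f_n$, tends to zero in $L^1_{\rm loc}$. Since $|\varphi(x)-\varphi(y)|\le C|x-y|^\gamma$, (3) bounds the norm of the $i$-th commutator on $X$ by $C2^{-ci}$. So the tails are uniformly small.

For (d), the weak $(1,1)$ bound gives $\sigma(D)(\varphi f_n)\to0$ in measure for every $\varphi\in C_c^\infty$. Now use (c) and (a). ∎

The next two lemmas are the key to the $L^1$ case.

**Lemma 9.** *Let $Z$ be a finite union of linear subspaces, invariant under all $\delta_t$. There is a finite family, indexed by $I$, of smooth functions $\omega_{I,\varepsilon}$ of degree 0 with values in $[0,1]$, defined for $0<\varepsilon\le1$, such that:*

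1. *a signed sum $\omega_\varepsilon=\sum_I\pm\omega_{I,\varepsilon}$ equals 1 near $Z\cap S$;*
2. *$\omega_{I,\varepsilon}(\xi)\to0$ as $\varepsilon\to0$, for every $\xi\notin Z$;*
3. *(4) holds for $\omega_{I,\varepsilon}$ with a constant independent of $\varepsilon$.*

*Proof.* Let $Z_1,\dots,Z_N$ be the maximal subspaces contained in $Z$. Each $\delta_t$ permutes them. Since $\delta_t=(\delta_{t^{1/N!}})^{N!}$, the permutation is trivial.

For $\emptyset\ne I\subset\{1,\dots,N\}$, let $\Pi_I$ be the orthogonal projection onto $\bigcap_{i\in I}Z_i$. It commutes with the symmetric maps $\delta_t$. Put $L_{I,\varepsilon}=\varepsilon\Pi_I+(1-\Pi_I)$, and write $i$ for $\{i\}$.

Choose smooth functions $\chi_i$ of degree 0 with values in $[0,1]$, equal to 1 near $Z_i\cap S$ and to 0 near $Z_i^\perp\cap S$. Set

$$\omega_{I,\varepsilon}=\prod_{i\in I}\chi_i\circ L_{i,\varepsilon},\qquad \omega_\varepsilon=1-\prod_{i=1}^N(1-\chi_i\circ L_{i,\varepsilon})=\sum_I(-1)^{|I|+1}\omega_{I,\varepsilon}.$$

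Property 1 is clear. If $\xi\notin Z_i$, then $L_{i,\varepsilon}\xi\to(1-\Pi_i)\xi\in Z_i^\perp\setminus0$. This gives property 2.

For property 3, observe that

$$\omega_{I,\varepsilon}(L_{I,\varepsilon}^{-1}\xi)=\prod_{i\in I}\chi_i\big(\Pi_I\xi+\varepsilon(\Pi_i-\Pi_I)\xi+(1-\Pi_i)\xi\big).$$

We claim that this extends smoothly to $(\varepsilon,\xi)\in[0,1]\times S$. Only points $(0,\xi)$ need checking. If $\Pi_I\xi\ne0$, all the arguments are nonzero. If $\Pi_I\xi=0$, then $\xi\notin Z_i$ for some $i\in I$. The argument of that factor lies in $Z_i^\perp\setminus0$, so the product vanishes near $(0,\xi)$. This proves the claim.

Hence $\omega_{I,\varepsilon}\circ L_{I,\varepsilon}^{-1}$ is bounded in $C^\infty(S)$, and Lemma 7 applies. ∎

**Lemma 10.** *Let $\omega=\sum_I\pm\omega_I$ be a finite sum, where the $\omega_I\in\Sigma^0$ take values in $[0,1]$ and satisfy (4) with constant $C_0$. Let $f\in L^1$, and let $h$ be supported in a ball $\mathcal B$ with $|h|\le1$. For $M,\lambda>0$ put*

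$$t=\int(|f|-M)_+,\qquad E_0=\{x\in\mathcal B:|f-\omega(D)f|>\lambda\}.$$

*Then*

$$\Big|\int f\bar h\Big|\le\lambda|\mathcal B|+C\|f\|_1^{1/2}\Big(t+M|E_0|+M\sum_I\|\omega_I(D)h\|_2^2\Big)^{1/2}, \tag{5}$$

*where $C$ depends only on $C_0$ and the number of terms.*

*Proof.* Write $f=f_1+f_2$ with $|f_1|=\min(|f|,M)$ and $\|f_2\|_1=t$. For each $I$, apply (4) for $\omega_I$ to $f_2$ at height $M$. This gives $f_2=g_I+b_I$ and a set $E_I$. Put

$$G=\sum_I\pm\omega_I(D)(f_1+g_I),\qquad E=E_0\cup\bigcup_IE_I.$$

The $L^2$ norms of $f_1$, $g_I$ and $G$ are at most $C(M\|f\|_1)^{1/2}$. Also $|E|\le|E_0|+Ct/M$.

Since $f-G=f-\omega(D)f+\sum_I\pm\omega_I(D)b_I$, we have

$$\int_{\mathcal B\setminus E}|f-G|\le\lambda|\mathcal B|+Ct.$$

On $E$ we use instead $f-G=f_2+(f_1-G)$ and the Cauchy–Schwarz inequality:

$$\int_E|f-G|\le t+C(M|E|\,\|f\|_1)^{1/2}.$$

Finally, the operators $\omega_I(D)$ are self-adjoint, so

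$$\Big|\int G\bar h\Big|\le C(M\|f\|_1)^{1/2}\sum_I\|\omega_I(D)h\|_2.$$

Add the three bounds and use $t\le(t\|f\|_1)^{1/2}$. ∎

## 3. Proof of Theorem 1

We may take $O$ and the $a_j$ to be Borel. Fix $\rho$. It suffices to find, within any subsequence, a further subsequence along which the averages converge. We do not relabel subsequences.

### Step 1. Weak limits

Assume $u_n\rightharpoonup u$ in $L^1_{\rm loc}$. By (H1) and (H2), $(a_{j,n}-a_j)u_n\to0$ in measure. Vitali's theorem gives

$$1_{\{|a_j|\le k\}}(a_{j,n}-a_j)u_n\to0\quad\text{in }L^1_{\rm loc},\text{ for every }k. \tag{6}$$

Hence every weak cluster point of $a_{j,n}u_n$ equals $a_ju$. The sequences

$$w_n=u_n-u,\qquad F_{j,n}=a_{j,n}u_n-a_ju$$

are therefore equi-integrable and weakly null.

Let $s_n=\operatorname{sgn}\langle w_n\rangle_\rho$, where $\operatorname{sgn}z=z/|z|$ and $\operatorname{sgn}0=0$. Assume $s_n\overset*\rightharpoonup s_\infty$ in $L^\infty$, and put $\phi_n=(s_n-s_\infty)/2$. These functions of $x$ are bounded by 1, supported in a fixed compact set, and weakly null. We may also assume that, in $L^1_{\rm loc}$,

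$$w_n\bar\phi_n\rightharpoonup W,\qquad (|w_n|-M)_+\rightharpoonup U_M\quad(M=0,1,2,\dots).$$

Equi-integrability gives $U_M\downarrow0$ a.e. Moreover,

$$\|\langle w_n\rangle_\rho\|_1=\iint\rho\,w_n(2\bar\phi_n+\bar s_\infty)\longrightarrow2\iint\rho W.$$

**It therefore suffices to prove that $W=0$ a.e. on $O$.**

For every constant $c_j\in\mathbb C$,

$$|F_{j,n}-c_jw_n|\rightharpoonup|a_j-c_j|U_0\quad\text{in }L^1_{\rm loc}. \tag{7}$$

Indeed, the left side is equi-integrable. Since $F_{j,n}-a_jw_n=(a_{j,n}-a_j)u_n$, (6) identifies each weak cluster point on each set $\{|a_j|\le k\}$. Taking $c_j=0$ shows that $a_jU_0\in L^1_{\rm loc}$.

### Step 2. Freezing the coefficients

Let $c\in\mathbb C^J$ and $A_c=\sum c_jP_j$. Let $\omega$ be smooth of degree 0 and equal to 1 near $\{A_c=0\}\cap S$. We claim that for all $\varphi\in C_c^\infty(\mathbb R^d)$, $\eta\in C_c^\infty(V)$, $\lambda>0$ and all balls $\mathcal B$,

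$$\limsup_n\big|\{x\in\mathcal B:|(1-\omega)(D)(\varphi\langle w_n\rangle_\eta)|>\lambda\}\big|\le\frac{C(c,\omega)}\lambda\sum_j\iint|\varphi\eta|\,|a_j-c_j|U_0. \tag{8}$$

The constant does not depend on $\varphi$, $\eta$ or $\mathcal B$.

By Lemma 6,

$$\sigma_j=\frac{(1-\omega)P_j}{A_c}\in\Sigma^0,\qquad \tau_l=\frac{(1-\omega)Q_l}{A_c}\in\Sigma^{\beta_l-1}.$$

From any subsequence, extract a further one along which $g_{l,n}\to g_l\in Y$ in $\mathcal D'$, with convergence in $L^1_{\rm loc}$ when $\beta_l=1$. The limits $\langle a_ju\rangle_\eta$, and $g_l$ when $\beta_l=1$, lie in $Y\cap L^1_{\rm loc}=X$.

Lemma 8(a), applied with the symbols $\chi P_j$ and $\chi Q_l$ for $\chi\in C_c^\infty$, shows that the limits satisfy (2). Subtract the limit equation from (2), apply the multiplier $(\theta\circ\delta_{2^{-N}}-\theta)(1-\omega)/A_c$, and let $N\to\infty$. We get

$$\sum_jT_{\sigma_j}\langle F_{j,n}\rangle_\eta=\sum_lT_{\tau_l}(g_{l,n}-g_l).$$

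The right side tends to zero in measure by Lemma 8(b) and (d). Parts (a) and (c) of that lemma then give

$$\sum_j\sigma_j(D)(\varphi\langle F_{j,n}\rangle_\eta)\to0\quad\text{in measure}. \tag{9}$$

Since the subsequence was arbitrary, (9) holds along the whole sequence of Step 1.

Because $\sum c_j\sigma_j=1-\omega$, the function $(1-\omega)(D)(\varphi\langle w_n\rangle_\eta)$ equals the expression in (9) plus

$$\sum_j\sigma_j(D)\big(\varphi\langle c_jw_n-F_{j,n}\rangle_\eta\big).$$

The weak $(1,1)$ bound and (7) now prove (8).

### Step 3. The H-measure of $\phi_n$

We use the existence theorem for H-measures ([Ta, Ge]; for the dilations $\delta_t$ see [LM1, Theorem 6]). Since $\phi_n\rightharpoonup0$ in $L^2$, along a subsequence there is a finite measure $\mu\ge0$ on $\mathbb R^d\times S$ such that

$$\lim_n\|\omega(D)(\varphi\phi_n)\|_2^2=\int|\varphi(x)|^2|\omega(\xi)|^2\,d\mu$$

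for all $\varphi\in C_c(\mathbb R^d)$ and all continuous $\omega$ of degree 0.

Taking $\omega=1$ shows that the $x$-marginal of $\mu$ is dominated by Lebesgue measure. So $d\mu=d\mu_x(\xi)\,dx$ for a Borel family with $\mu_x(S)\le1$. By Tonelli's theorem and (ND),

$$\iint_O\mu_x(Z(x,v)\cap S)\,dx\,dv=\int\!\!\int_S\big|\{v:(x,v)\in O,\ A(x,v,\xi)=0\}\big|\,d\mu_x(\xi)\,dx=0.$$

In case (L), assume also that $|w_n|^2$ converges weakly-$*$ to a Radon measure $\Lambda$.

Almost every $z_0=(x_0,v_0)\in O$ has all the following properties.

- It is a Lebesgue point of $W$, of every $U_M$ and of every $a_jU_0$, and $U_M(z_0)\to0$.
- The point $x_0$ is a Lebesgue point of $x\mapsto\int\psi\,d\mu_x$ for every $\psi\in C(S)$. This uses the separability of $C(S)$.
- $\mu_{x_0}(Z\cap S)=0$, where $Z=Z(z_0)$.
- In case (F), $Z$ is a finite union of subspaces. In case (L), $\Lambda$ has finite upper Lebesgue density at $z_0$.

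Fix such a point. We show that $W(z_0)=0$.

### Step 4. Localisation at $z_0$

Let $\mathcal B_r$ be the ball of radius $r$ about $x_0$. Put $\varphi_r(x)=\varphi((x-x_0)/r)$, where $\varphi\not\equiv0$ is smooth, supported in the unit ball, and $0\le\varphi\le1$. Let $\eta_r\ge0$ be a standard mollifier of radius $r$ centred at $v_0$. Set

$$f=\varphi_r\langle w_n\rangle_{\eta_r},\qquad h=\varphi_r\phi_n.$$

For a quantity $q\ge0$ depending on $n$ and $r$, write

$$\operatorname{Lim}q=\limsup_{r\to0}\ \limsup_{n\to\infty}\frac q{|\mathcal B_r|}.$$

The choice of $z_0$ gives, with a constant $c_\varphi>0$,

$$\operatorname{Lim}\Big|\int f\bar h\Big|=c_\varphi|W(z_0)|,\qquad \operatorname{Lim}\|\omega(D)h\|_2^2\le\int|\omega|^2d\mu_{x_0} \tag{10}$$

for every continuous $\omega$ of degree 0. Jensen's inequality gives

$$\operatorname{Lim}\int(|f|-M)_+\le U_M(z_0)\qquad(M=0,1,\dots). \tag{11}$$

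Now apply (8) with $c_j=a_j(z_0)$. We have

$$|a_j-c_j|U_0\le|a_jU_0-c_jU_0(z_0)|+|c_j|\,|U_0-U_0(z_0)|,$$

and the means of the right side over small balls about $z_0$ tend to zero. Hence

$$\operatorname{Lim}\big|\{x\in\mathcal B_r:|f-\omega(D)f|>\lambda\}\big|=0 \tag{12}$$

for every $\lambda>0$ and every smooth $\omega$ of degree 0 equal to 1 near $Z\cap S$.

**Case (F).** Apply Lemma 10 with the symbols of Lemma 9. Divide (5) by $|\mathcal B_r|$ and use (10)–(12). This gives

$$c_\varphi|W(z_0)|\le\lambda+C\,U_0(z_0)^{1/2}\Big(U_M(z_0)+M\sum_I\int\omega_{I,\varepsilon}^2\,d\mu_{x_0}\Big)^{1/2},$$

with $C$ independent of $\varepsilon$, $M$ and $\lambda$. As $\varepsilon\to0$, the integrals tend to zero by dominated convergence, since $\mu_{x_0}(Z\cap S)=0$. Then let $M\to\infty$ and $\lambda\to0$. We obtain $W(z_0)=0$.

**Case (L).** Jensen's inequality and the density bound on $\Lambda$ give $\operatorname{Lim}\|f\|_2^2<\infty$. Choose smooth $\omega_\varepsilon$ of degree 0, with values in $[0,1]$, equal to 1 near the closed set $Z\cap S$ and tending to zero pointwise off $Z$. Let $E_0$ be the set in (12) for $\omega=\omega_\varepsilon$. Splitting $f=\omega_\varepsilon(D)f+(1-\omega_\varepsilon)(D)f$ gives

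$$\Big|\int f\bar h\Big|\le\|f\|_2\|\omega_\varepsilon(D)h\|_2+\lambda|\mathcal B_r|+|E_0|^{1/2}\|f\|_2.$$

Take $\operatorname{Lim}$, and then let $\varepsilon,\lambda\to0$. Again $W(z_0)=0$. This proves Theorem 1. ∎

## 4. Proofs of the consequences

**Proof of Corollary 2.** Hölder's inequality bounds $\langle a_ku_n\rangle_\eta$ in $L^t\subset X$, where $1/t=1/s+1/r$. Since $r\ge s'$, each $a_k$ is locally in $L^2_vL^{s'}_x$. For subsets $E$ of a fixed compact set,

$$\iint_E|a_ku_n|\le C\|1_Ea_k\|_{L^2_vL^{s'}_x}\to0\qquad\text{as }|E|\to0.$$

The same holds with 1 in place of $a_k$. This gives (H2).

The tested source tends to zero in $W^{-\alpha,q}$, the dual of $\{h\in L^{q'}:\partial_k^{\alpha_k}h\in L^{q'}\text{ for all }k\}$. By the Hahn–Banach theorem it equals $g_{0,n}+\sum_k(-\partial_k)^{\alpha_k}g_{k,n}$, with all $g_{k,n}\to0$ in $L^q\subset X$. This gives (H3). If $s\ge2$, then (L) holds.

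For bounded $\rho$, Theorem 1 and weak convergence give $\langle u_n\rangle_\rho\to0$ in $L^1_{\rm loc}$. The bound $\|\langle u_n\rangle_\rho\|_s\le C\|\rho\|_2$, density and interpolation finish the proof. ∎

**Proof of Corollary 3.** Take $\alpha_k=1$ for the $x'$ variables and $\alpha_k=2$ for the $x''$ variables. Extend the coefficients by zero and put $O=\Omega\times V$. Then $Z=\{f'\cdot\xi'=0,\ B\xi''=0\}$ is a subspace.

For $\zeta\in C_c^\infty(\Omega)$, the sequence $\zeta u_n$ satisfies (H3). Indeed, the term containing $f''$ and all terms produced by the Leibniz rule are operators of degree at most $1/2$ applied to $L^1$-bounded sequences. Apply Theorem 1. ∎

**Proof of Theorem 4.** We reduce to countably many ultraparabolic equations. The hypotheses are local, so we may assume $q\le2$.

*Step 1: a partition of $V$.* For a subspace $K$, put $V_K=\{v:K\subset\ker B(v)\}$. Given a set $E\subset V$ of positive measure, choose $K$ of maximal dimension with $|E\cap V_K|>0$. Then for every $\xi\notin K$ we have $B(v)\xi\ne0$ a.e. on $E\cap V_K$.

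By exhaustion, $V$ is, up to a null set, a countable disjoint union of such sets $E\cap V_K$. By equi-integrability, it suffices to treat weights that vanish outside one of them, say $V'\subset V_K$.

Choose orthonormal coordinates $(x',x'')\in K\times K^\perp$, with $\alpha_k=1$ and $\alpha_k=2$ respectively. Let $B''$ be the $x''$ block of $B$. On $O=\Omega\times V'$, the symbol

$$A=2\pi i f'\cdot\xi'+4\pi^2B''\xi''\cdot\xi''$$

satisfies (F). It also satisfies (ND). For $\xi\notin K$ this follows from the choice of $V'$, and for $\xi\in K\setminus0$ it follows from the hypothesis. It remains to verify (H3) for $1_{V_K}\zeta u_n$, where $\zeta\in C_c^\infty(\Omega)$.

*Step 2: restricting the equation to $V_K$.* We have

$$\operatorname{div}(f\zeta u_n)-B:\nabla^2(\zeta u_n)+2\operatorname{div}(u_nB\nabla\zeta)=\operatorname{div}_v(\zeta G_n)+\operatorname{div}(\zeta g_n)+k_n, \tag{13}$$

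where $k_n$ is bounded in $L^1$, locally in $v$.

The function $\ell(v)=\|\Gamma(v)|_K\|$ is locally Lipschitz and vanishes exactly on $V_K$. For $\chi\in C_c^\infty(\mathbb R^d)$, let $\chi_v$ be the operator with symbol $\chi(\ell(v)^2\xi',\ell(v)\xi'')$. These operators are bounded on every $L^p$ uniformly in $v$, and $\theta_v$ is the identity for $v\in V_K$.

Apply $\eta(v)\theta_v$ to (13) and integrate in $v$. This is legitimate: after Fourier transformation in $x$, (13) equates a locally integrable function to the $v$-divergence of another, so it can be tested against compactly supported Lipschitz functions. We examine the resulting terms.

*The left side on $V_K$.* Here the range of $B$ lies in $K^\perp$. We obtain the left side of (2) for $1_{V_K}\zeta u_n$, plus first-order $x''$-derivatives of $L^1$-bounded sequences. The latter have degree $1/2$.

*The left side off $V_K$.* The $x'x'$ block of $B$ is $O(\ell^2)$ and the mixed blocks are $O(\ell)$. The operators $\ell^2\partial_{x'}\theta_v$ and $\ell\,\partial_{x''}\theta_v$ have the form $\chi_v$. So each term is a derivative of degree at most 1 of an expression

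$$\int_{\{\ell>0\}}\eta(v)\,\chi_vy_n(\cdot,v)\,dv,$$

where $y_n$ is equi-integrable with fixed compact support in $x$. The contribution of $\{0<\ell\le\varepsilon\}$ tends to zero in $L^1$ as $\varepsilon\to0$, uniformly in $n$. The contribution of $\{\ell>\varepsilon\}$ is bounded in $W^{1,1}$. Hence the expression is bounded in $L^1$ and precompact in $L^1_{\rm loc}$.

*The right side.* The terms containing $g_n$ and $k_n$ have the form required in (H3). By the Marcinkiewicz multiplier theorem,

$$\zeta G_n=\Big(1+\sum_k|D_k|^{1/2}\Big)H_n,$$

with $H_n$ precompact in $L^1_{\rm loc}(V;L^q)$. Also,

$$\nabla_v\theta_v=(\nabla\ell)\,[D]^{1/2}\chi_v,\qquad \chi=[\xi]^{-1/2}(2\xi'\cdot\nabla_{\xi'}\theta+\xi''\cdot\nabla_{\xi''}\theta)\in C_c^\infty(\mathbb R^d\setminus0).$$

After integration by parts in $v$, the $G_n$ term is therefore a sum of operators of degree in $[0,1]$ applied to precompact sequences in $L^q\subset X$.

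Thus (H3) holds, and Theorem 1 completes the proof. ∎

## 5. Sharpness

We use one elementary fact. If $R$ is continuous of degree 0, $\xi_0\ne0$ and $b\in L^2$, then

$$\big\|(R(D)-R(\xi_0))\big(b\,e(x\cdot\delta_t\xi_0)\big)\big\|_2\to0\qquad(t\to\infty). \tag{14}$$

This follows from Plancherel's theorem and dominated convergence, since $R(\delta_t\xi_0+\xi)=R(\xi_0+\delta_{1/t}\xi)$. It holds equally in $L^2_{x,v}$.

### 5.1 Proof of Theorem 5(a)

Take the $a_j$ to be Borel. The set of $(x,\xi)\in\mathbb R^d\times S$ with $|\{v:A(x,v,\xi)=0\}|>0$ is Borel. By the Jankov–von Neumann selection theorem, its projection $E\subset\mathbb R^d$ is Lebesgue measurable and admits a measurable selection $\xi:E\to S$. Since (ND) fails, $|E|>0$.

Choose a set $N\subset E\times V$ of positive measure, relatively compact in $\mathbb R^d\times V$, on which the $a_j$ are bounded and $A(x,v,\xi(x))=0$. Let $\xi_n:E\to S$ be simple functions converging uniformly to $\xi$. Put

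$$u_n=1_N\,e(x\cdot\delta_{t_n}\xi_n(x)),\qquad g_n=\sum_j(P_j/[\,\cdot\,])(D)(a_ju_n).$$

By (14) and the Riemann–Lebesgue lemma, we can choose $t_n$ so large that $u_n\rightharpoonup0$ in $L^2$ and $\|g_n-A(x,v,\xi_n(x))u_n\|_2\to0$. Since $A(x,v,\xi_n(x))\to0$ uniformly on $N$, we get $g_n\to0$ in $L^2$.

We have $\sum_jP_j(D)(a_ju_n)=[D]g_n$, so (H1)–(H3) hold. Let $\rho\in C_c^\infty(V)$ equal 1 on the projection of $N$ to $V$. Then $\langle u_n\rangle_\rho$ is weakly null, has fixed compact support, and has $L^1$ norm $|N|>0$. ∎

### 5.2 Proof of Theorem 5(b)

*Building blocks.* For $k\ge1$, let $H=\{0,\frac12\}^k\subset\mathbb T^k$ and $R=[0,\frac12)^k$. Choose distinct integers $n_\gamma$, $\gamma\in H$. On $\mathbb T^k\times\mathbb T$ put

$$\Phi(y,z)=\sum_{\gamma\in H}1_{R+\gamma}(y)e(n_\gamma z),\qquad \Psi(y,z)=1_R(y)\sum_{\gamma\in H}e(n_\gamma z).$$

Then $|\Phi|=1$ and $\|\Psi\|_2=1$. Since $\Psi$ is supported on a set of measure $2^{-k}$, we have $\|\Psi\|_p\le2^{-k(1/p-1/2)}$ for $1\le p\le2$.

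Translation by $\gamma$ multiplies $1_{R+\gamma}\pm1_R$ by $\pm1$. Hence $\Phi+\Psi$ and $\Phi-\Psi$ have disjoint spectra. Their Fejér means of a sufficiently high order are trigonometric polynomials $f_k^\pm$, with disjoint spectra $E_k^\pm\subset\mathbb Z^{k+1}$, such that

$$\|f_k^\pm\|_p\le1+2^{-k(1/p-1/2)},\qquad \Big|\frac{f_k^++f_k^-}2\Big|\le1,\qquad \Big\|\frac{f_k^++f_k^-}2\Big\|_1\ge1-2^{-k}. \tag{15}$$

*The symbol.* Put $r_0=1$. We choose $\lambda_k\in\mathbb R^{k+1}$, $r_k>0$ and functions $q_k$ inductively.

Choose $\lambda_k$ so that the coordinates of $\lambda_1,\dots,\lambda_k$ are jointly linearly independent over $\mathbb Q$. Take it so small that all elements of $\Theta_k^\pm=\lambda_k\cdot E_k^\pm$ have modulus less than $2^{-k}\min_{i<k}r_i$.

The finitely many sums $\vartheta_1+\dots+\vartheta_k$, with $\vartheta_i\in\Theta_i^+\cup\Theta_i^-$, are distinct and lie in $(-1,1)$. So there are $r_k>0$ and a real $q_k\in C_c^\infty(-1,1)$ with $|q_k|\le1$ such that $q_k=\pm1$ on the $r_k$-neighbourhood of each such sum with $\vartheta_k\in\Theta_k^\pm$.

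Choose $h_k>0$ with $h_{k+1}\le h_k/3$ and $h_k\|q_k\|_{C^k}\le2^{-k}$. Let $\epsilon_k$ be the Rademacher functions on $V=(0,1)$. Take $\alpha=(1,1)$ and set

$$q_*=\sum_kh_kq_k,\qquad q(\xi)=q_*(\xi_2/\xi_1),\qquad a(v)=\sum_kh_k\epsilon_k(v),$$

with $q=0$ when $\xi_1=0$. Since $q_*\in C_c^\infty(\mathbb R)$, the function $q$ is smooth off the origin. Let

$$A(v,\xi)=|\xi|q(\xi)-a(v)|\xi|.$$

Because $h_{k+1}\le h_k/3$, distinct sign sequences give distinct values of $a$. So every level set of $a$ is null, and (ND) holds.

*The sequence.* Fix $0\ne\zeta\in C_c^\infty(\mathbb R^2)$ and put

$$u_{n,t}(x,v)=\zeta(x)e(tx_1)\prod_{k=1}^nf_k^{\epsilon_k(v)}(tx_2\lambda_k).$$

This is a finite sum of terms $c_\vartheta\,\zeta\, e(t(x_1+\vartheta x_2))$, and $\sum|c_\vartheta|^2\le4^n$ by (15). By construction, each $\vartheta$ that occurs satisfies $q_k(\vartheta)=\epsilon_k(v)$ for all $k\le n$. Hence

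$$|q_*(\vartheta)-a(v)|\le2\sum_{k>n}h_k\le C3^{-n}.$$

Fix $n$ and let $t\to\infty$. Only finitely many sign patterns occur, and waves with distinct $\vartheta$ become orthogonal. So (14) gives

$$\limsup_{t\to\infty}\ \sup_v\|(q(D)-a(v))u_{n,t}\|_{L^2_x}\le C(2/3)^n.$$

The Kronecker–Weyl equidistribution theorem, the independence of the $\epsilon_k$, and (15) give

$$\lim_{t\to\infty}\sup_v\|u_{n,t}\|_{L^p_x}\le\|\zeta\|_p\prod_{k\ge1}\big(1+2^{-k(1/p-1/2)}\big)<\infty\qquad(1\le p<2),$$

$$\lim_{t\to\infty}\Big\|\int_0^1u_{n,t}\,dv\Big\|_1\ge\|\zeta\|_1\prod_{k\ge1}(1-2^{-k})>0.$$

Moreover, $\int_0^1u_{n,t}\,dv$ is bounded by $|\zeta|$ and tends weakly to zero as $t\to\infty$.

Choose $t_n$ large, diagonally over a sequence of exponents $p\uparrow2$, and put $u_n=u_{n,t_n}$. Then $u_n$ is bounded in $L^\infty_vL^p_x$ for all $p<2$, and

$$A(v,D)u_n=|D|g_n,\qquad g_n\to0\text{ in }L^\infty_vL^2_x.$$

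So (H1)–(H3) hold. However, $\int_0^1u_n\,dv$ has fixed compact support, is weakly null, and has $L^1$ norm bounded below. It is therefore not precompact. Since $u_n$ is bounded in $L^\infty_vL^1_x$, the average with weight $1_{[\varepsilon,1-\varepsilon]}$ also fails to be precompact for some $\varepsilon>0$. ∎

### 5.3 Two further examples

*Boundedness of $u_n$ in $L^1$ is not enough.* Take $d=m=2$, $a=v$, and $u_n=\zeta(x)e(nx_1)\,n^2\eta(nv)$, where $\eta\in C_c^\infty$ and $\int\eta=1$. Then $vu_n\to0$ in $L^1$, so (H3) holds for the transport operator. The averages still oscillate.

*For $s=2$ and discontinuous coefficients, convergence in $L^2_{\rm loc}$ can fail.* Take $d=m=\alpha_1=1$. Let $a(x,v)=\min(|x|,1)\exp(-v^2)$ for $x\ne0$ and $a(0,v)=\exp(-v^2)$. The symbol is non-degenerate at every point. For $u_n=\sqrt n\,\zeta(nx)\eta(v)$ we have $u_n\rightharpoonup0$ and $au_n\to0$ in $L^2$. The averages concentrate at $x=0$ with constant $L^2$ norm.
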